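\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\bR{\mathbb{R}}
\def\Pb{\mathbb{P}}
\def\eps{\varepsilon}
\def\e{\mathrm{e}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}

\title{Nearly regular spanning subhypergraphs in large uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g(r,k)$ be the least $t$ such that every regular $r$-uniform hypergraph of degree at least $k$ has a spanning subhypergraph with all degrees in $\{k,\dots,k+t-1\}$, and let $g(r)=\max_k g(r,k)$. Alon, Haxell, Milojevi\'c and Verstra\"ete proved that $\lfloor\sqrt{r/2}\rfloor\le g(r)\le 2r-3$, and recent work on the Koml\'os problem gives $g(r)\le 13.81\sqrt r$ for large $r$. We show that $(1+c)\sqrt r\le g(r)\le 3.65\sqrt r$ for large $r$, where $c>0$ is an absolute constant. We also determine $g(r,k)$ asymptotically for every $k=o(r)$, and up to a constant factor for all $r$ and $k$.
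\end{abstract}

\section{Introduction}

A regular graph need not have a $k$-factor, but by a theorem of Tutte \cite{Tutte} it always comes close: if its degree is at least $k$, then it has a spanning subgraph with degrees $k$ and $k+1$ only. Alon, Haxell, Milojevi\'c and Verstra\"ete \cite{AHMV} asked how many consecutive degrees are needed in a hypergraph. Let $g(r,k)$ be the least $t$ such that, for every $d\ge k$, every $d$-regular $r$-uniform hypergraph has a spanning subhypergraph with all degrees in $\{k,\dots,k+t-1\}$. Put $g(r)=\max_{k\ge1}g(r,k)$. They proved that
\begin{equation}\label{eq:old}
\lfloor\sqrt{r/2}\rfloor\le g(r)\le 2r-3\qquad\text{for all }r\ge3.
\end{equation}

They also pointed out a connection with the Koml\'os problem. Suppose that any vectors of Euclidean norm at most one have a signed sum of $\ell_\infty$-norm at most $C$. Then the comparison between linear and hereditary discrepancy \cite{LSV} gives $g(r)\le(2C+o(1))\sqrt r$. Guo, Fang and Lu \cite{GFL1} showed that one can take $C=3\sqrt{2\pi}$, and Akbas and Sra \cite{AS} lowered this to $6.9013$. Thus $g(r)\le13.81\sqrt r$ for large $r$. The lower bound in \eqref{eq:old} comes from projective planes, and it becomes $(1-o(1))\sqrt r$ if the order of the plane is chosen close to $r$. Our main result improves both bounds.

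\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for all sufficiently large $r$,
\[(1+c)\sqrt r\le g(r)\le 3.65\sqrt r.\]
\end{theorem}

In particular, projective planes are not asymptotically extremal. Also, no improvement of the Koml\'os constant can give our upper bound by the route just described, since Kunisky \cite{Kunisky} proved that $C\ge1+\sqrt2$, and so $2C>4.8$.

For small $k$ much shorter intervals suffice. For instance, $g(r,1)=\Theta(\log r)$, where the upper bound is from \cite{AHMV} and the lower bound is due to Planken and Ueckerdt \cite{PU}. Our method describes the whole transition from $\log r$ to $\sqrt r$, and for $k=o(r)$ it gives the exact leading term. All logarithms are natural. Let
\[I(a,\mu)=a\log(a/\mu)-a+\mu\]
be the Poisson rate function. For $k,\ell>0$, define $k<\mu<b$ by $I(k,\mu)=I(b,\mu)=\ell$, and set $G(k,\ell)=b-k$.

\begin{theorem}\label{thm:sharp}
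If $k\ge1$ and $k/r\to0$, then $g(r,k)=(1+o(1))\,G(k,\log(r/k))$. In particular, if also $k/\log r\to\infty$, then
\[g(r,k)=(2+o(1))\sqrt{2k\log(r/k)}.\]
\end{theorem}

\begin{theorem}\label{thm:order}
For all $r\ge3$ and $k\ge1$ we have $g(r,k)=\Theta\big(\log r+\sqrt{K\log(2r/K)}\big)$, where $K=\min\{k,r\}$ and the implied constants are absolute.
\end{theorem}

The upper bounds rest on a rounding theorem which needs neither regularity nor uniformity, and which allows repeated edges. The \emph{rank} of a hypergraph is the largest size of an edge. For a vector $x$ indexed by edges, we write $x(v)=\sum_{e\ni v}x_e$ for a vertex $v$, and $x(S)=\sum_{e\in S}x_e$ for a set $S$ of edges.

\begin{theorem}\label{thm:round}
Let $\cH$ be a hypergraph of rank at most $r$, and let $x\in[0,1]^{E(\cH)}$.
\begin{itemize}
\item[(a)] If $r$ is sufficiently large, then some $y\in\{0,1\}^{E(\cH)}$ satisfies $|y(v)-x(v)|\le1.82\sqrt r$ for all $v$.
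\item[(b)] For every $\eps>0$ there is $c_\eps>0$ such that the following holds for all sufficiently large $r$. If $\log^6r\le\mu\le c_\eps r$ and $x(v)\le\mu$ for all $v$, then some $y\in\{0,1\}^{E(\cH)}$ satisfies $|y(v)-x(v)|\le(1+\eps)\sqrt{2\mu\log(r/\mu)}$ for all $v$.
\end{itemize}
\end{theorem}

Taking $x_e=1/2$ in (a) and dualizing, we see that for large $r$ every set system of maximum degree $r$ has discrepancy at most $3.64\sqrt r$. The bound which follows from \cite{AS} is $6.9013\sqrt r$.

\subsection{Related work}

Our proof of Theorem~\ref{thm:round} builds on the floating-variables method of Beck and Fiala \cite{BF} and, above all, on the spectral potential in the polynomial-time algorithm of Guo, Fang and Lu \cite{GFL2}. That algorithm develops ideas of Bansal and Jiang \cite{BJ} and of Guillen and Kobzar \cite{GK}; see also Bansal's exposition \cite{Bansal}. From it we take the plan of bounding the norm of a weighted incidence matrix, the division of the constraints into three size classes, and the treatment of the top of the spectrum. The use of a concave energy to pay for second-order terms appears already in \cite{BLV}. Akbas and Sra \cite{AS} charge linear constraints and directions of positive curvature to one budget, as we do, and obtain the algorithmic Koml\'os constant $37.54$.

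We make two main changes. We replace the spectral norm by an $\ell_p$ operator norm with $p$ tending to $1$, and we use weights modelled on the heat kernel. Theorem~\ref{thm:sharp} shows that after these changes the method loses nothing to first order when $k=o(r)$.

For Spencer's problem on $n\times n$ matrices, Reis and Song \cite{RS} recently proved the upper bound $3\sqrt n$ for large $n$, and they showed that the Hadamard lower bound $\sqrt n$ is not optimal. The lower bound in Theorem~\ref{thm:main} is a counterpart of their second result for regular hypergraphs.

\subsection{Further questions}

We do not know whether $g(r)/\sqrt r$ converges, and we do not expect either constant in Theorem~\ref{thm:main} to be optimal. The constant $c$ given by our proof is very small. Our arguments need $r$ to be large, so they do not touch the two small cases raised in \cite{AHMV}: the value of $g(4,1)$, and the conjecture that degrees $1$ and $2$ suffice in regular tripartite $3$-uniform hypergraphs. We also make no claim about running times.

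\medskip\noindent
\textbf{Paper organization.} Section~\ref{sec:round} is devoted to Theorem~\ref{thm:round}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}, and Theorems~\ref{thm:sharp} and~\ref{thm:order} in Section~\ref{sec:k}.

\section{Proof of Theorem~\ref{thm:round}}\label{sec:round}

We begin with an outline. We move a fractional point towards a vertex of the cube, calling an edge \emph{active} while its value lies in $(0,1)$. A vertex with very many active edges keeps its fractional degree exactly, and a vertex with very few can be ignored. Every other vertex gets two weights, which blow up as its degree approaches either end of the permitted interval.

Ideally, the weights on each edge would sum to at most about $1$. This says that a weighted incidence matrix has bounded $\ell_1$ operator norm, and it implies that few vertices are close to their limits, whichever edges remain active. We maintain the corresponding $\ell_p$ inequality instead, with $p$ slightly larger than $1$. It has almost the same consequences, and the next lemma shows that it survives a small move if we satisfy a few linear conditions and one quadratic condition.

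\begin{lemma}\label{lem:perturb}
Let $\alpha,\delta,\eps\in(0,1)$ and $p=1+\alpha$. Let $E$ be a set of size $n$, and let $(S_j)_{j\in J}$ be finitely many subsets of size at least $m$, one of which is $E$. Suppose that $\omega_j>0$ and $c_e\in[\eps,2]$ satisfy
\begin{equation}\label{eq:lp}
\sum_j\omega_j\,z(S_j)^p\le\sum_ec_ez_e^p\qquad\text{for all }z\in[0,\infty)^E.
\end{equation}
Then there are numbers $\pi_j>0$ and a subspace $U\subseteq\bR^J$ of codimension at most $4n/(\alpha\delta\eps m)$ with the following property. If $\omega_j(t)=\omega_j(1+\phi_jt+\psi_jt^2+o(t^2))$, where $\phi\in U$ and $\sum_j\pi_j(\psi_j+\delta\phi_j^2)<0$, then \eqref{eq:lp} holds with $\omega_j(t)$ in place of $\omega_j$ whenever $|t|$ is small enough.
\end{lemma}

\begin{proof}
If \eqref{eq:lp} is strict for all $z\ne0$, the conclusion follows by compactness. Otherwise, fix $z\neq0$ attaining equality. All its coordinates are positive. Indeed, raising a zero coordinate to $t$ would increase the left side by $\Omega(t)$, because some $S_j$ equals $E$, and the right side by only $O(t^p)$. Writing $Z_j=z(S_j)$ and differentiating, we get $\sum_{j:e\in S_j}\omega_jZ_j^\alpha=c_ez_e^\alpha$ for all $e$.

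Give $\bR^J$ and $\bR^E$ the inner products with weights $\pi_j=\omega_jZ_j^p$ and $\nu_e=c_ez_e^p$. The maps
\[(Py)_j=\sum_{e\in S_j}\frac{z_e}{Z_j}\,y_e,\qquad (P^*\phi)_e=\sum_{j:e\in S_j}\frac{\omega_jZ_j^\alpha}{c_ez_e^\alpha}\,\phi_j\]
are adjoint, and both send the all-ones vector to the all-ones vector. The matrix $P^*P$ has positive entries, so its eigenvalue $1$ is simple. By concavity, and then by \eqref{eq:lp} for the all-ones vector,
\[\tr P^*P=\sum_j\omega_j\sum_{e\in S_j}\frac{(z_e/Z_j)^{1-\alpha}}{c_e}\le\frac1\eps\sum_j\omega_j|S_j|^\alpha\le\frac{2n}{\eps m}.\]
Let $U$ be spanned by the eigenvectors of $PP^*$ with eigenvalue at most $\alpha\delta/2$. The trace bound gives the required codimension. For $\phi\in U$ put $\xi=\alpha^{-1}P^*(1-PP^*)^{-1}\phi$, taking the inverse on $U$. Then
\[\alpha(1-P^*P)\xi=P^*\phi\qquad\text{and}\qquad0\le\langle P^*\phi,\xi\rangle\le\delta\|\phi\|^2.\]

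Below, products and powers of vectors are coordinatewise. Let $\theta_j=\omega_j(t)/\omega_j$ and $\sigma=1+t\xi+t^2\zeta$, with $\zeta$ to be chosen. By the choice of $\xi$, the linear terms cancel in the expansion
\[P^*\big(\theta(P\sigma)^\alpha\big)-\sigma^\alpha=t^2\big(\eta-\alpha(1-P^*P)\zeta\big)+o(t^2),\]
where
\[\eta=P^*\Big(\psi+\alpha\phi\,P\xi-\tfrac{\alpha(1-\alpha)}2(P\xi)^2\Big)+\tfrac{\alpha(1-\alpha)}2\xi^2.\]
Since $\alpha(\|\xi\|^2-\|P\xi\|^2)=\langle P^*\phi,\xi\rangle$, we have
\[\langle\eta,1\rangle=\langle\psi,1\rangle+\tfrac{1+\alpha}2\langle P^*\phi,\xi\rangle\le\sum_j\pi_j(\psi_j+\delta\phi_j^2)<0.\]
The range of $1-P^*P$ is the orthogonal complement of the constants. We can therefore choose $\zeta$ so that $\eta-\alpha(1-P^*P)\zeta$ is a negative constant. For small $|t|$ this gives $\sigma>0$ and $P^*(\theta(P\sigma)^\alpha)\le\sigma^\alpha$.

Finally, H\"older's inequality gives $(Py)^p\le(P\sigma)^\alpha P(y^p\sigma^{-\alpha})$ for every $y\ge0$. Hence
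\[\langle\theta,(Py)^p\rangle\le\big\langle P^*(\theta(P\sigma)^\alpha),\,y^p\sigma^{-\alpha}\big\rangle\le\langle1,y^p\rangle.\]
This is the desired inequality for $(z_ey_e)_{e\in E}$, which is an arbitrary nonnegative vector.
\end{proof}

We will satisfy the quadratic condition by a dimension count. Fix $\eps>0$ and positive numbers $(a_e)_{e\in E}$. For $\rho\in[0,1]$, say that a quadratic form in $h\in\bR^E$ has \emph{cost} $\rho$ if it is bounded above by
\begin{equation}\label{eq:cost}
b\,h(S)^2+R(h)-\gamma\sum_{e\in S}a_eh_e^2,
\end{equation}
where $S\subseteq E$, the numbers $b,\gamma\ge0$ satisfy $(1-\rho)b\le(1+\eps)\gamma$, and $R$ is a positive semidefinite form in $(h_e)_{e\in S}$ with diagonal entries at most $\eps\gamma$. Multiplication by a positive number preserves the cost.

\begin{lemma}\label{lem:count}
Suppose that we are given finitely many quadratic forms of costs $\rho_j$, one of which has $S=E$ and $\gamma>0$. If a subspace $V\subseteq\bR^E$ satisfies
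\[\codim V+\sum_j\rho_j+(1+2\eps)\sum_e\frac1{a_e}<|E|,\]
then the sum of the forms is negative at some $h\in V$.
\end{lemma}

\begin{proof}
Index the data in \eqref{eq:cost} by $j$. Let $D_e=a_e\sum_{j:e\in S_j}\gamma_j>0$ and $y_j=\sum_{e\in S_j}1/D_e$, so that $\sum_j\gamma_jy_j=\sum_e1/a_e$. Let $B=\{j:b_jy_j\ge1\}$, and let $V'$ consist of those $h\in V$ with $h(S_j)=0$ for all $j\in B$. Consider the positive semidefinite form
\[M(h)=\sum_{j\notin B}b_jh(S_j)^2+\sum_jR_j(h),\]
and take its trace with respect to $D(h)=\sum_eD_eh_e^2$. Since $\min\{1,t\}\le\rho_j+(1-\rho_j)t$,
\[|B|+\tr M\le\sum_j\big(\min\{1,b_jy_j\}+\eps\gamma_jy_j\big)\le\sum_j\rho_j+(1+2\eps)\sum_e\frac1{a_e}<\dim V.\]
Thus $\tr M<\dim V'$, so some $h\in V'$ has $M(h)<D(h)$. On $V'$ the sum of the forms is at most $M-D$.
\end{proof}

We now introduce the weights. For $s,\tau>0$ let
\[W(s,\tau)=\begin{cases}\tau^{-1}\e^{1-s^2/\tau}&\text{if }s^2\ge\tau,\\ s^{-2}&\text{if }s^2\le\tau.\end{cases}\]
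This function is continuous, nondecreasing in $\tau$, and at most $s^{-2}$.

Let $F:[0,1]\to[0,\infty)$ be smooth with $F(0)=F(1)=0$ and $F''<0$, and let $\theta,\kappa>0$ and $A\ge1$. We call $(F,\theta,\kappa,A)$ \emph{admissible} if
\begin{align}
\theta F(x)+2/|F''(x)|&<1&&\text{for all }x\in[0,1],\label{eq:adm1}\\
(1-A\e^{1-u})(2u-1)&\le\kappa(u-1)&&\text{for all }u\ge1.\label{eq:adm2}
\end{align}
The \emph{energy} of a vertex $v$ at $x$ is $q_v(x)=\sum_{e\ni v}F(x_e)$.

\begin{proposition}\label{prop:round}
Fix an admissible quadruple, and let $r$ be sufficiently large. Let $\cH$ have rank at most $r$ and let $x^0\in[0,1]^{E(\cH)}$. Let $\bar q\le\infty$ be such that $q_v(x)\le\bar q$ for every vertex $v$ and every $x\in[0,1]^{E(\cH)}$ with $x(v)=x^0(v)$. If $\lambda>0$ satisfies
\begin{equation}\label{eq:start}
W\big(\lambda,\ \kappa\min\{\bar q,r/\theta\}+\log^2r\big)\le\frac{\theta}{2A\kappa r},
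\end{equation}
then some $y\in\{0,1\}^{E(\cH)}$ has $|y(v)-x^0(v)|\le\lambda+\log^3r$ for all $v$.
\end{proposition}

\begin{proof}
Fix $0<\eps<1/10$ such that $(1+\eps)(1+2\eps)\max(\theta F+2/|F''|)<1$. Set
\[\delta=\eps/16,\qquad m=\log^3r,\qquad N=r^2,\qquad\alpha=1/\log^2r,\qquad p=1+\alpha.\]
Asymptotic notation refers to $r\to\infty$, and implied constants depend only on the quadruple and on $\eps$. Note that $N^\alpha=1+o(1)$.

A \emph{state} consists of a point $x\in[0,1]^{E(\cH)}$ and a set $L$ of vertices, which we call \emph{large}. Let $E$ be the set of active edges, let $n=|E|$, and let $n_v$ be the number of active edges containing $v$. A vertex outside $L$ is \emph{medium} if $n_v>m$ and \emph{small} otherwise. The \emph{face} of $x$ is the set of points of the cube which agree with $x$ outside $E$.

Each medium vertex $v$ gives two indices $j=(v,\pm)$. For these, let $S_j$ be the set of active edges containing $v$, and put
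\[q_j=q_v(x),\qquad s_j=\lambda\pm(x(v)-x^0(v)),\qquad\tau_j=\kappa q_j+\log^2r,\]
\[w_j=\frac{A\kappa}\theta W(s_j,\tau_j)+\frac{r+q_j}{r^4}.\]
We add an index $j=0$ with $S_0=E$, $q_0=\sum_eF(x_e)$ and $w_0=\eta(r+q_0)$. Here $\eta>0$ is fixed and so small that $w_0\le\eps/|E(\cH)|$ on the whole cube. Finally, let
\[c_e=1+2\eps-(1+\eps)|e\cap L|/r\in[\eps,2].\]
We call the state \emph{valid} if the following conditions hold.
\begin{itemize}
\item[(i)] Every large $v$ has $x(v)=x^0(v)$.
\item[(ii)] Every medium $v$ has $n_v\le N$ and $|x(v)-x^0(v)|<\lambda$.
\item[(iii)] Every small $v$ has $|x'(v)-x^0(v)|\le\lambda+m$ for all $x'$ in the face of $x$.
\item[(iv)] $N^{-\alpha}\sum_jw_j\,z(S_j)^p\le\sum_{e\in E}c_ez_e^p$ for all $z\in[0,\infty)^E$.
\end{itemize}
The point $x^0$, with all vertices large, is a valid state by H\"older's inequality. Choose a valid state minimizing $n+|L|$. If all vertices are small, then any integral point of the face proves the proposition. Suppose, for a contradiction, that some vertex is not small.

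Keeping $L$, $E$ and the sets $S_j$ fixed, consider all points of the face which satisfy (i), (ii) and (iv). They form a compact set, because (iv) bounds every $w_j$ and so keeps every $s_j$ away from zero. Replace $x$ by a point of this set maximizing $\sum_ex_e^2$. All edges of $E$ are still active. Otherwise we would have a valid state with smaller $n$: the vertices which have become small satisfy (iii), and (iv) survives setting coordinates of $z$ to zero and deleting terms on the left.

\begin{claim}\label{cl:large}
Every large vertex $v$ has $n_v>N$ or $q_v(x)>r/\theta$.
\end{claim}

\begin{proof}
Otherwise, remove $v$ from $L$. This raises $c_e$ by $(1+\eps)/r$ for each $e\ni v$. If $v$ becomes small, the state is clearly still valid. If it becomes medium, then by \eqref{eq:start} its two weights sum to at most $1/r+O(r^{-3})\le(1+\eps)/r$. Since $N^{-\alpha}z(S)^p\le\sum_{e\in S}z_e^p$ whenever $|S|\le N$, the state is again valid. Both cases contradict minimality.
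\end{proof}

As $\theta F<1$, every large vertex has $n_v>r$. Since some vertex is large or medium, we get $n>m$, and so all sets $S_j$ have size at least $m$. Define
\[a_e=|F''(x_e)|/2,\qquad\rho_0=0,\qquad\rho_j=\min\{1,(1+\eps)A\tau_jW(s_j,\tau_j)\}\quad(j\ne0).\]

\begin{claim}\label{cl:budget}
We have $|L|+\sum_j\rho_j\le(1+\eps)(1+2\eps)\sum_{e\in E}\theta F(x_e)+o(n)$.
\end{claim}

\begin{proof}
Condition (iv) for the all-ones vector gives $\sum_jw_j=O(n/m)$. Apply (iv) also to $z_e=\theta F(x_e)\le1$. Since $t^p\ge t-1$ for $t\ge0$, we obtain
\[\sum_jw_j\theta q_j\le\sum_ec_e\theta F(x_e)+o(n).\]
By definition, $\rho_j\le(1+\eps)w_j(\theta q_j+O(\log^2r))$. Hence $\sum_j\rho_j\le(1+\eps)\sum_ec_e\theta F(x_e)+o(n)$.

At most $rn/N=o(n)$ vertices have $n_v>N$. By Claim~\ref{cl:large}, the number of other large vertices is at most
\[\sum_{v\in L}\theta q_v(x)/r=\sum_e\theta F(x_e)|e\cap L|/r.\]
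It remains to note that $(1+\eps)c_e+|e\cap L|/r\le(1+\eps)(1+2\eps)$.
\end{proof}

Next we examine how the weights change along the line $x+th$, for $h\in\bR^E$. If $s_j^2\le\tau_j$ at $x$, we replace $W(s,\tau)$ in the definition of $w_j$ by its upper bound $s^{-2}$. This does not change the value at $x$, and now every $w_j$ is smooth near $x$. For a function with expansion $f(x+th)=f_0+f_1t+f_2t^2+o(t^2)$ and $f_0>0$, put
\[\Delta f=f_2+\delta f_1^2/f_0.\]
This is a quadratic form in $h$. By the Cauchy--Schwarz inequality, $\Delta(f+\tilde f)\le\Delta f+\Delta\tilde f$.

\begin{claim}\label{cl:cost}
Each form $\Delta w_j$ has cost $\rho_j$, with $S=S_j$ and $\gamma>0$.
\end{claim}

\begin{proof}
We drop the index $j$, and all sums are over $e\in S$. First,
\[\Delta(r+q)=\frac{\delta}{r+q}\Big(\sum F'(x_e)h_e\Big)^2-\sum a_eh_e^2.\]
This has the shape \eqref{eq:cost} with $b=0$, $\gamma=1$, and diagonal entries of $R$ of size $O(1/r)$. That settles the index $0$ and the second summand of every other weight. Bounds of the shape \eqref{eq:cost} with the same $S$ and $\rho$ can be added, so it remains to consider $W=W(s,\tau)$.

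Let $u=s^2/\tau$. If $u\le1$, then $\rho=1$ and $\Delta(s^{-2})$ is a multiple of $h(S)^2$, so we are done. For $u>1$, put
\[X=\pm\frac{h(S)}{\sqrt\tau},\qquad Y=\frac\kappa\tau\sum F'(x_e)h_e,\qquad Z=\frac\kappa\tau\sum a_eh_e^2.\]
Then $s$ changes to $\sqrt\tau(\sqrt u+tX)$ and $\tau$ changes to $\tau(1+tY-t^2Z+o(t^2))$. Expanding $W$ gives
\[\frac{\Delta W}W=(2u-1)X^2-2\sqrt u\,(u-2)XY+\frac{u^2-4u+2}2Y^2-(u-1)Z+\delta\big(2\sqrt uX-(u-1)Y\big)^2.\]

If $u\le1+\log(1+\eps)$, then again $\rho=1$. The total coefficient of $Y^2$ is negative in this range, so $\Delta W$ is at most a multiple of $X^2$, as required.

For larger $u$, we use $2\sqrt u\,|u-2||XY|\le\frac\eps2uX^2+\frac2\eps u^2Y^2$ to obtain
\begin{equation}\label{eq:DW}
\frac{\Delta W}W\le(1+\eps)(2u-1)X^2+\frac3\eps u^2Y^2-(u-1)Z.
\end{equation}
The right side has the shape \eqref{eq:cost} with $b=(1+\eps)(2u-1)/\tau$ and $\gamma=\kappa(u-1)/\tau$. Either $\rho=1$ or $\rho\ge A\e^{1-u}$, so \eqref{eq:adm2} gives $(1-\rho)b\le(1+\eps)\gamma$. The diagonal entries of $R$ are $O(u^2/\tau^2)=O(\gamma u/\tau)$. They are at most $\eps\gamma$ if $u\le6\log r$, since $\tau\ge\log^2r$.

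Finally, if $u>6\log r$, then \eqref{eq:DW} bounds $\Delta W$ by a positive semidefinite form with diagonal entries $O(u^2\e^{-u})=O(r^{-5})$. We absorb it into the form $R$ of the summand $(r+q)/r^4$, for which $\gamma=r^{-4}$.
\end{proof}

Apply Lemma~\ref{lem:perturb} to (iv), with $\omega_j=N^{-\alpha}w_j$. We obtain numbers $\pi_j$ and a subspace $U$ of codimension $O(n/\log r)$. Let $V$ consist of those $h\in\bR^E$ for which $h(v)=0$ for all $v\in L$, and the vector $\phi$ of logarithmic derivatives of the $w_j$ in direction $h$ lies in $U$. Then $\codim V\le|L|+o(n)$. By Claim~\ref{cl:budget} and the choice of $\eps$,
\[\codim V+\sum_j\rho_j+(1+2\eps)\sum_e\frac1{a_e}\le(1+\eps)(1+2\eps)\sum_e\Big(\theta F(x_e)+\frac2{|F''(x_e)|}\Big)+o(n)<n.\]
Lemma~\ref{lem:count} and Claim~\ref{cl:cost} now give $h\in V$ with $\sum_j(\pi_j/w_j)\Delta w_j(h)<0$. This is exactly the quadratic condition in Lemma~\ref{lem:perturb}. Hence, for small $t>0$, both points $x\pm th$ lie in the face and satisfy (i), (ii) and (iv). Since $h\neq0$, one of them has a larger sum of squares than $x$, a contradiction.
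\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:round}]
For (a), take $A=1$, $\kappa=9/4$ and $\theta=1.155$. Condition \eqref{eq:adm2} rearranges to $(5-u)\e^{u-1}\le8u-4$. This is an equality at $u=1$, and the derivative of the left side is $(4-u)\e^{u-1}\le\e^2<8$.

To define $F$, let
\[J=\int_0^1\e^{t^2}dt>1+\tfrac13+\tfrac1{10}+\tfrac1{42}+\tfrac1{216},\qquad\theta_*=4J^2/\e^2>1.156.\]
Parametrize $[0,1]$ by $x=\frac12+\frac1{2J}\int_0^y\e^{t^2}dt$ with $y\in[-1,1]$, and put $F_0(x)=1-\e^{y^2-1}$. Then $F_0'=-4Jy/\e$ and $F_0''=-8J^2\e^{-1-y^2}=-2\theta_*/(1-F_0)$. Therefore $F=F_0/\sqrt{\theta\theta_*}$ satisfies
\[\theta F+2/|F''|=\sqrt{\theta/\theta_*}<1,\]
and the quadruple is admissible.

Take $\bar q=\infty$ and $\lambda^2=3.3r$. For $\tau=\kappa r/\theta+\log^2r$ we have $\lambda^2/\tau\to1.694>1+\log2$. So $W(\lambda,\tau)\le1/(2\tau)$ for large $r$, which gives \eqref{eq:start}. As $\sqrt{3.3}<1.82$, part (a) follows from Proposition~\ref{prop:round}.

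For (b), let $\eta>0$ be small in terms of $\eps$, and take $F(x)=(1+\eta)x(1-x)$ and $\kappa=2+\eta$. Condition \eqref{eq:adm1} holds if $\theta$ is small enough. Choose $u_0\ge 1$ such that $2u-1\le\kappa(u-1)$ for all $u\ge u_0$. Then \eqref{eq:adm2} holds with $A=\e^{u_0-1}$. We may take $\bar q=(1+\eta)\mu$, and for large $r$ we have $\kappa\bar q+\log^2r\le\tau$, where $\tau=\kappa(1+2\eta)\mu$. With $\lambda^2=(1+\eta)\tau\log(r/\mu)$,
\[W(\lambda,\tau)\le\frac{\e}{r}\Big(\frac\mu r\Big)^\eta\le\frac\theta{2A\kappa r},\]
provided that $c_\eps$ is small enough. Finally, $\log^3r=o(\lambda)$ throughout the given range of $\mu$, so Proposition~\ref{prop:round} gives the result.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $\cH$ be $d$-regular and $r$-uniform, where $d\ge k$, and let $\lambda=1.82\sqrt r$. If $d\le k+\lambda$, take all of $\cH$. Otherwise, apply Theorem~\ref{thm:round}(a) with $x_e=(k+\lambda)/d$. In both cases all degrees lie in $[k,k+2\lambda]$, so $g(r)\le2\lambda+1\le3.65\sqrt r$ for large $r$.
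\end{proof}

For lower bounds it is convenient to allow repeated edges and edges of different sizes. A padding argument, similar to one in \cite{AHMV}, shows that this does no harm.

\begin{lemma}\label{lem:pad}
Let $d\ge k$, and let $\cH$ be a $d$-regular hypergraph of rank at most $r-1$, possibly with repeated edges. Then $\cH$ has a spanning subhypergraph with all degrees in $\{k,\dots,k+g(r,k)-1\}$.
\end{lemma}

\begin{proof}
Take $d$ disjoint copies of $\cH$. For each edge $e$, create $r-|e|$ new vertices and add them to all $d$ copies of $e$. The result is $d$-regular and $r$-uniform, and has no repeated edges. Restrict a suitable subhypergraph of it to one copy of $\cH$.
\end{proof}

To prove the lower bound we perturb a projective plane at random. A two-colouring which nearly attains the eigenvalue bound has almost all signed degrees close to the ends of the permitted interval. After the perturbation, each of them stays inside with probability about $1/2$. This just cancels the total number of colourings, and we gain because only an exponentially small fraction of colourings are of this kind.

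We use two standard inequalities. By Hoeffding's inequality \cite{Hoeffding}, a sum of $h$ signs sampled without replacement exceeds its mean by $t$ with probability at most $\e^{-t^2/(2h)}$. By Talagrand's inequality \cite{Talagrand}, a convex $1$-Lipschitz function of a uniform point of $\{-1,1\}^n$ exceeds its mean by $t$ with probability at most $C\e^{-t^2/C}$, for an absolute constant $C$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Fix a small absolute constant $\eta>0$, and then a constant $\delta>0$ which is small in terms of $\eta$. Let $q$ be a prime tending to infinity, let $n=q^2+q+1$, and let $h=\lfloor\delta^2q\rfloor$. Start with the projective plane of order $q$. Its vertex-edge incidence matrix $M$ satisfies $M^TM=qI+J$, where $J$ is the all-ones matrix.

Independently for each vertex $v$, choose uniformly $h$ of the $q^2$ edges not containing $v$, and add $v$ to them. The resulting hypergraph is regular of degree $d=q+1+h$. By Chernoff's bound, with high probability its rank is at most $(1+\delta^2+o(1))q$.

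Call a signing $y\in\{-1,1\}^n$ of the edges \emph{good} if $|y(v)|\le(1+\delta^2)\sqrt q$ for all $v$. We will show that with high probability no signing is good. Then no subhypergraph has all degrees within $(1+\delta^2)\sqrt q/2$ of $d/2$. Given $r$, the prime number theorem lets us choose $q=(1-o(1))r/(1+\delta^2)$ so that the rank is below $r$. Lemma~\ref{lem:pad} then gives $g(r)\ge(\sqrt{1+\delta^2}-o(1))\sqrt r$, as required.

Fix $y$, let $\bar y$ be the average of its coordinates, and put $a_v=\mathbb E[y(v)]/\sqrt q$. Then $a=a^0+\bar a\mathbf1$, where
\[a^0=\frac{1-h/q^2}{\sqrt q}\,M(y-\bar y\mathbf1)\perp\mathbf1,\qquad\bar a=\frac{d\bar y}{\sqrt q}.\]
Let $p_v$ be the probability that $|y(v)|\le(1+\delta^2)\sqrt q$, so that $y$ is good with probability $\prod_vp_v$. If $|\bar a|>3$, then $\sum_v\max\{|a_v|-2,0\}^2\ge n$ by convexity. In this case Hoeffding's inequality gives $\prod_vp_v\le\e^{-n/(2\delta^2)}\le3^{-n}$.

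From now on assume that $|\bar a|\le3$. Then $\bar y=o(1)$ and $\|a^0\|_2^2=(1-o(1))n$. We claim that, with $\beta=1/(\delta\sqrt{2\pi})$,
\begin{equation}\label{eq:pv}
p_v\le\tfrac12\exp\big(\eta-\beta(a_v^2-1)-(|a_v|-1)^2\big).
\end{equation}
Write $|a_v|=1+\delta z$. The exponent in \eqref{eq:pv} equals $\eta-\sqrt{2/\pi}\,z-(\beta+1)\delta^2z^2$, and $(\beta+1)\delta^2\le\delta$. There are three cases.
\begin{itemize}
\item If $|z|\le10$, the central limit theorem for the hypergeometric distribution gives $p_v\le\Phi(\delta-z)+o(1)$, where $\Phi$ is the standard normal distribution function. By log-concavity, $\Phi(t)\le\frac12\exp(\sqrt{2/\pi}\,t)$ for all $t$. So \eqref{eq:pv} holds when $\delta$ is small in terms of $\eta$.
\item If $z>10$, Hoeffding's inequality gives $p_v\le\e^{-(z-\delta)^2/2}\le\frac12\e^{-z-\delta z^2}$, which suffices.
\item If $z<-10$, then $\delta|z|\le1$, so the exponent is at least $(\beta-1)\delta|z|>\log2$. Thus the right side of \eqref{eq:pv} exceeds $1$.
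\end{itemize}
Multiplying \eqref{eq:pv} over all $v$ and using $\|a\|_2^2\ge(1-o(1))n$, we get
\begin{equation}\label{eq:good}
\Pb[y\text{ is good}]\le2^{-n}\exp\Big((\eta+o(1))n-\sum_v(|a_v|-1)^2\Big).
\end{equation}

Call such a signing \emph{flat} if $\sum_v(|a_v|-1)^2\le10^{-6}n$. For a flat signing, $\|a\|_1\ge0.999n$ and $\|a\|_2\le1.001\sqrt n$. The second inequality forces $|\bar a|\le0.05$, and hence $\|a^0\|_1\ge0.9n$.

Now let $y$ be uniformly random. Each $a^0_v$ is a linear form in $y$ with variance at most $1$ and coefficients $O(q^{-1/2})$. The central limit theorem gives $\mathbb E\|a^0\|_1\le(\sqrt{2/\pi}+o(1))n<0.8n$. Moreover, $\|a^0\|_1$ is a convex $\sqrt n$-Lipschitz function of $y$. By Talagrand's inequality, there are at most $2^n\e^{-c_0n}$ flat signings, where $c_0>0$ is absolute.

By \eqref{eq:good}, the expected number of good signings is therefore at most
\[(2/3)^n+\e^{(\eta+o(1))n}\big(\e^{-c_0n}+\e^{-10^{-6}n}\big).\]
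This tends to zero if $\eta<\min\{c_0,10^{-6}\}$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:sharp} and~\ref{thm:order}}\label{sec:k}

We first record some properties of $G$. The equations defining $\mu$ and $b$ can be written as
\[\int_0^{\mu-k}\frac{t}{k+t}\,dt=\ell=\int_0^{b-\mu}\log\Big(1+\frac t\mu\Big)dt.\]
Since $\ell\le\mu=I(\e\mu,\mu)$, we have $b\le\e\mu$. Estimating the integrands gives
\begin{equation}\label{eq:G}
G(k,\ell)=\Theta(\ell+\sqrt{k\ell}),\qquad\text{and}\qquad G(k,\ell)=(2+o(1))\sqrt{2k\ell}\quad\text{if }\ell=o(k).
\end{equation}
The integrals also show that $G$ is increasing in $k$. As $G$ is homogeneous of degree one,
\begin{equation}\label{eq:scale}
G(k,C\ell)=C\,G(k/C,\ell)\le C\,G(k,\ell)\qquad\text{for }C\ge1.
\end{equation}
In the next two proofs $\eps\in(0,1)$ is fixed and $\ell=\log(r/k)$ tends to infinity.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sharp}]
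Let $\cH$ be $d$-regular and $r$-uniform, where $d\ge k$. Suppose first that $k\ge\log^6r$. Put $\lambda=(1+2\eps)\sqrt{2k\ell}=o(k)$. If $d\le k+\lambda$, take all of $\cH$. Otherwise, apply Theorem~\ref{thm:round}(b) with $x_e=(k+\lambda)/d$; the error is at most $\lambda$. So $g(r,k)\le2\lambda+1$, which suffices by \eqref{eq:G}.

Now suppose that $k<\log^6r$, so that $\ell=(1-o(1))\log r$. As in \cite{AHMV}, we reduce the degrees and then apply the local lemma. Define $\mu$ and $b$ by $I(k,\mu)=I(b,\mu)=(1+\eps)\ell$, and note that $\mu=O(\log^6r)$. We may assume that $d>\mu$, since otherwise all degrees of $\cH$ lie in $[k,b]$.

Let $D=\min\{d,\log^{22}r\}$. There is a spanning subhypergraph with all degrees $(1+O(\log^{-10}r))D$: if $D=d$, take $\cH$, and otherwise apply Theorem~\ref{thm:round}(b) with $x_e=D/d$. Keep each of its edges independently with probability $\mu/D$. Each degree is then binomial with mean $\mu+o(1)$. By Chernoff's bound, it lies outside $[k,b]$ with probability at most
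\[\e^{-I(k,\mu+o(1))}+\e^{-I(b,\mu+o(1))}=r^{-1-\eps+o(1)}.\]
Each of these events is mutually independent of all but at most $2Dr=r^{1+o(1)}$ others. By the local lemma (see \cite{AlonSpencer}), they can all be avoided. Using \eqref{eq:scale}, we get $g(r,k)\le(1+\eps)G(k,\ell)+1$.
\end{proof}

The lower bound is a first moment argument for a random $r$-partite hypergraph.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sharp}]
Define $\mu$ and $b$ by $I(k,\mu)=I(b,\mu)=(1-\eps)\ell$. By \eqref{eq:scale}, $b-k\ge(1-\eps)G(k,\ell)$. It is therefore enough to find a regular $r$-uniform hypergraph of degree at least $k$ in which no spanning subhypergraph has all degrees in $[k,b]$.

Let $L=\lceil\e^{\eps\ell/4}\rceil$, $d=Lk$ and $n=Ld$. Take $r$ independent uniformly random ordered partitions of $[n]$ into $L$ blocks of size $d$. The $rL$ blocks are the vertices, and each $i\in[n]$ gives the edge consisting of the $r$ blocks which contain $i$. This hypergraph is $d$-regular and $r$-uniform. It has a repeated edge with probability at most $n^22^{-r}=o(1)$.

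Fix $S\subseteq[n]$ of size $s=Lm$. If $S$ gives all degrees in $[k,b]$, then $k\le m\le b$ by averaging over one partition, so assume this. Let $X$ be the size of the intersection of $S$ with a uniformly random $d$-subset of $[n]$. We will show that
\begin{equation}\label{eq:tail}
\Pb\big[X\notin[k,b]\big]\ge\e^{-(1-\eps)\ell-O(\sqrt\ell)}.
\end{equation}
Given this, consider only the first block of each partition. The probability that some $S$ gives all degrees in $[k,b]$ is then at most $2^n\exp(-k\e^{\eps\ell-O(\sqrt\ell)})$. This is $o(1)$, since $n\le4k\e^{\eps\ell/2}$.

To prove \eqref{eq:tail}, we compare $X$ with a Poisson variable of mean $m$. Let $R=\ell^2\sqrt k$. By \eqref{eq:G}, we have $b=O(k\ell)$ and $b-k+\sqrt b=o(R)$. For integers $j\ge0$ with $|j-m|\le R$,
\[\frac{(j+1)\Pb[X=j+1]}{m\,\Pb[X=j]}=1+\frac{(m-j)(s+d-j)-m}{m(n-s-d+j+1)}=1+O\Big(\frac R{Lk}\Big).\]
As $R^2/(Lk)=o(1)$, the two distributions are proportional on this range up to a factor $1+o(1)$. Both have mean $m$ and variance at most $m=o(R^2)$, so both put mass $1-o(1)$ on the range. Thus, by Stirling's formula, every such $j$ satisfies
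\[\Pb[X=j]=(1+o(1))\frac{\e^{-m}m^j}{j!}=\Omega\Big(\frac{\e^{-I(j,m)}}{\sqrt{j+1}}\Big).\]

If $m\le\mu$, let $a=k$ and consider the integers $j\in[k-\sqrt k,k)$. Otherwise, let $a=b$ and consider the integers $j\in(b,b+\sqrt b]$. In both cases there are at least $\lfloor\sqrt a\rfloor$ of them, and each satisfies
\[I(j,m)\le I(j,\mu)=I(a,\mu)+(j-a)\log(a/\mu)+I(j,a).\]
The last term is at most $(j-a)^2/a\le1$. For the middle term, note that $w=\log(\mu/a)\ge-1$, so $I(a,\mu)=a(\e^w-1-w)\ge aw^2/3$. Hence the middle term is at most $\sqrt{3\ell}$. Summing over $j$ proves \eqref{eq:tail}.
\end{proof}

For Theorem~\ref{thm:order} we also need a construction which works for every large $k$.

\begin{lemma}\label{lem:allk}
For all $r\ge3$ and $k\ge1$ we have $g(r,k)\ge\frac13\sqrt{\min\{k,r-3\}}$.
\end{lemma}

\begin{proof}
We may assume that $\min\{k,r-3\}\ge8$. Let $m=2^j$ be the largest power of two not exceeding this minimum. Let $J=\lceil2k/m\rceil$ and $d=Jm$, so that $2k\le d\le3k$. Start with $d$ edges through a single vertex. Divide them into blocks $B_1,\dots,B_J$, and identify each block with $\mathbb F_2^j$.

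To \emph{compare} two disjoint sets $S,T$ of these edges with $|S|=|T|$, we add one new vertex to all edges of $S$ and another to all edges of $T$. We then create $d-|S|$ edges consisting of just these two vertices. Compare $B_i$ with $B_{i+1}$ for every $i<J$. Within each block, compare each of the $m-1$ linear hyperplanes with its complement. The resulting hypergraph is $d$-regular and has rank at most $m+2\le r-1$.

By Lemma~\ref{lem:pad}, it has a subhypergraph $\cC$ with all degrees in $[k,k+t]$, where $t=g(r,k)$. For each compared pair, $|\cC\cap S|$ and $|\cC\cap T|$ differ by at most $t$. It suffices to show that $t\ge\sqrt{2m}/3$. This is clear if $t>m/6$, so assume that $t\le m/6$.

The numbers $s_i=|\cC\cap B_i|$ have average in $[m/3,2m/3]$, and consecutive ones differ by at most $t$. Hence some $s_i$ lies in this interval. The $m-1$ differences across the hyperplanes of $B_i$ are the nontrivial Fourier coefficients of $\cC\cap B_i$. Parseval's identity gives $(m-1)t^2\ge s_i(m-s_i)\ge2m^2/9$, as required.
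\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
By Theorem~\ref{thm:sharp} and \eqref{eq:G}, there is an absolute constant $c_1\in(0,1/3)$ such that $g(r,k)=\Theta(\ell+\sqrt{k\ell})$ whenever $k\le c_1r$, where $\ell=\log(r/k)$. This is the claimed order, because $\ell\le\log r\le\ell+\sqrt k$. If $k>c_1r$ and $r$ is large, then Theorem~\ref{thm:main} and Lemma~\ref{lem:allk} give $g(r,k)=\Theta(\sqrt r)$. Bounded values of $r$ are covered by \eqref{eq:old}.
\end{proof}

\end{document}
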